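# Sharp conditions for the limit of the Liu–Singh depth rank statistics

Claude

*Autonomous unpublished manuscript*

**Abstract:** The Liu–Singh statistic is a Wilcoxon statistic computed from estimated depths. Gnettner, Kirch and Nieto-Reyes derived the joint null limit of its two labellings from a Hölder condition and an assumption on ties, which they verified only for the univariate Tukey depth. We remove the assumption on ties and find the regularity that is needed instead. For U-statistic depths on general spaces, it suffices that two independent population depths lie within $\delta$ of each other with probability $o(\sqrt\delta)$, and no weaker condition on their law suffices. For the Tukey depth and its integrated version, a square-integrable density suffices, and the exponent 2 is optimal. For the Tukey depth and the uniform distribution on a $d$-dimensional ball, the limit conjectured by Liu and Singh holds if and only if $d\le 6$. We also obtain the optimal order of the remainder and the correct limit under fixed alternatives.

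## 1. Introduction

A depth function orders multivariate or functional observations from the centre outwards. Liu and Singh [6] inserted this ordering into Wilcoxon's statistic. They proved that the classical null limit persists in dimension one and for the Mahalanobis depth, and conjectured that it does so in general. The difficulty is that one sample both defines the ordering and is ranked by it.

Zuo and He [12] stated a general limit theorem under the null hypothesis and under alternatives. Gnettner, Kirch and Nieto-Reyes [5] found a gap in its proof and refuted it under alternatives. Their main result, [5, Theorem 2.3], gives the joint null limit for both labellings of the samples. It requires the distribution function of the depth to be Hölder continuous with exponent $\beta>1/2$, together with a bound on near-ties of the empirical depth. This bound is proved in [5] for the univariate Tukey depth and is assumed otherwise.

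A related bound for the multivariate Tukey depth is claimed in [12, Example 2]. The argument asserts that the expected mass outside the convex hull of $m$ observations is $O(1/m)$, which fails already for the disc (see Section B.4).

The remainder in [5] is at best of order $m^{-3/4}$. Gao, Chen, Shi and Yang [4] state the order $m^{-1}$, up to a term for ties, under additional smoothness, centring and conditional independence assumptions. In a different setting, Chen and Lei [2] use algorithmic stability to treat cross-fitted rank sums.

### 1.1. Main contributions

**Weaker assumptions and the optimal rate** Theorem 2.1 gives the limit of [5] without a Hölder condition, a uniform convergence rate or comparable sample sizes. Ties need only be controlled in probability, and not at all if the comparisons are slightly softened. Theorem 2.2 gives the optimal remainder for every $\beta$.

**Removal of the assumption on ties** For every depth analysed in [5, Section 3], we obtain the limit from a condition on the law of the population depth alone. For U-statistic depths and for the integrated Tukey depth of real-valued curves, our conditions cover the whole range $\beta>1/2$.

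**Counterexamples** For the multivariate Tukey depth, the assumption on ties is redundant if $\beta=1$, but in general for no $\beta<1$ (Theorem 3.5). The unrestricted conjecture of Liu and Singh fails for the uniform distribution on a ball exactly from dimension seven on (Theorem 3.4).

**Fixed alternatives** Theorem 2.4 identifies the term that is missing from [12, Theorem 1].

### 1.2. Organisation of the material

Section 2 states the general limit theorems. Section 3 applies them to specific depths and gives the counterexamples. Section 4 lists what remains open. All proofs are in the appendices.

## 2. Asymptotics of the $\mathcal{LS}$-tuple

### 2.1. The statistics

Let $X,X_1,\dots,X_m\sim P$ and $Y,Y_1,\dots,Y_n\sim Q$ be independent, with values in a standard Borel space $\Omega$. Sample depths are taken to be jointly measurable and symmetric in the observations. With $\widehat P_m$ and $\widehat Q_n$ the empirical measures, write
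$$D=D(\cdot,P),\quad D_m=D(\cdot,\widehat P_m),\quad G_m=\sqrt m\,(D_m-D),\quad M=\frac{P+Q}2,\quad N=\frac{mn}{m+n}.$$
Limits are taken as $m,n\to\infty$, with no restriction on $m/n$ unless one is stated.

Let $\psi(t)=\mathbb 1_{\{t>0\}}+\frac12\mathbb 1_{\{t=0\}}$. Following [5], put
$$\mathcal{LS}(\widehat P_m,\widehat Q_n)=\frac1{mn}\sum_{i,j}\psi\big(D_m(Y_j)-D_m(X_i)\big),\qquad \mathcal{LS}(P,Q)=\mathbb E\,\psi\big(D(Y)-D(X)\big).$$
The null limit in question is
$$\sqrt{12N}\left[\begin{pmatrix}\mathcal{LS}(\widehat P_m,\widehat Q_n)\\ \mathcal{LS}(\widehat Q_n,\widehat P_m)\end{pmatrix}-\frac12\right]\xrightarrow{\mathcal D}\mathcal N\left(0,\begin{pmatrix}1&-1\\-1&1\end{pmatrix}\right).\tag{1}$$
Its degenerate direction corresponds to the sum statistic
$$\Sigma_{m,n}=\mathcal{LS}(\widehat P_m,\widehat Q_n)+\mathcal{LS}(\widehat Q_n,\widehat P_m)-1.$$

### 2.2. Assumptions on the depths

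We measure near-ties by
$$\hat t_m=(M\otimes M)\big\{(x,y):|D_m(x)-D_m(y)|\le 1/m\big\},\qquad t_m=\mathbb E\,\hat t_m.$$
For $0<\beta\le1$, the assumptions of [5] are as follows.

- **Asm₁.** $\mathbb P(D(X)\in I)\le C|I|^\beta$ for all intervals $I$.
- **Asm₂.** $\mathbb E\|D_m-D\|_\infty^{2\beta}=O(m^{-\beta})$.
- **Asm₃.** For all large $m$, deleting one observation almost surely changes $D_m$ by at most $C_{\det}/m$ in supremum norm, where $C_{\det}$ is deterministic.
- **Asm₄.** $\mathbb E\,\hat t_m^2=O(m^{-2\beta})$.

In [5], Asm₄ is stated for all windows $C/m$, which is equivalent by (5) below. For $P=Q$, $\beta>1/2$ and $m/(m+n)\to\tau\in(0,1)$, it is shown there that Asm₁–Asm₄ imply (1) and
$$\Sigma_{m,n}=O_P\big(N^{-\min\{\beta,(2+\beta)/4\}}\big).$$
It is also remarked there that any $\beta>0$ suffices for (1) if $\mathbb E\hat t_m^2=o(1/m)$.

We use two further conditions.

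- **(C)** $D(X)$ has a continuous distribution, and $D_m(X)-D(X)\xrightarrow{P}0$.
- **(H)** $\sup_z\mathbb E\,G_m(z)^2=O(1)$, and $(G_m)$ is tight in $L^2(M)$.

For the depths of Section 3, Asm₃ and (H) hold for all $P$ and $Q$.

### 2.3. Behaviour under the null hypothesis

Let $\phi_\sigma(t)=t/\max(|t|,\sigma)$, with $\phi_0=\operatorname{sgn}$.

**Theorem 2.1.** *Let $P=Q$ and assume (C) and Asm₃.*

*(a) If $\sqrt m\,\hat t_m\xrightarrow{P}0$, then (1) holds.*

*(b) Replace $\psi$ in each of the two statistics by $(1+\phi_{1/\sqrt k})/2$, where $k$ is the size of the sample defining the depth. Then (1) holds with no condition on ties.*

**Theorem 2.2.** *Let $P=Q$ and assume Asm₁–Asm₃ for some $0<\beta\le1$. Then*
$$\Sigma_{m,n}=O_P\big(N^{-\beta}+t_m+t_n\big).$$
*In particular, Asm₁–Asm₄ imply $\Sigma_{m,n}=O_P(N^{-\beta})$. This rate is optimal for every $\beta$.*

**Remark 2.3.** The original statistic $\widetilde{\mathcal{LS}}$ of [6] uses $\mathbb 1_{\{t\ge0\}}$ in place of $\psi(t)$. Under Asm₃, for every $\theta>0$,
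$$\mathbb E\big[|\widetilde{\mathcal{LS}}-\mathcal{LS}|\,\mathbb 1_{\{\hat t_m\le\theta\}}\big]\le C\theta.\tag{2}$$
Hence our limit theorems and upper bounds for $\mathcal{LS}$ hold for $\widetilde{\mathcal{LS}}$ too.

### 2.4. Behaviour for arbitrary $P$ and $Q$

The next theorem makes no assumption on ties.

**Theorem 2.4.** *Assume Asm₃ and (H). Let $D(X)$ and $D(Y)$ have distribution functions $F_P,F_Q$ with densities $f_P,f_Q\in L^2(\mathbb R)$, and put*
$$\Lambda(g)=\int g\,f_P(D)\,\mathrm dQ-\int g\,f_Q(D)\,\mathrm dP.$$
*Then $\sqrt m\,\hat t_m\xrightarrow{P}0$ and*
$$\begin{aligned}\mathcal{LS}(\widehat P_m,\widehat Q_n)-\mathcal{LS}(P,Q)={}&\int F_P(D)\,\mathrm d(\widehat Q_n-Q)-\int F_Q(D)\,\mathrm d(\widehat P_m-P)\\&+m^{-1/2}\Lambda(G_m)+o_P(N^{-1/2}).\end{aligned}\tag{3}$$
*If $P=Q$, then $\Lambda=0$ and (1) holds.*

*For general $P,Q$, suppose that $G_m(z)=m^{-1/2}\sum_i\xi_z(X_i)+o_P(1)$ for $M$-almost every $z$, where $\xi$ is bounded and measurable with $\mathbb E\xi_z(X)=0$. If $m/(m+n)\to\tau\in[0,1]$, then $\sqrt N$ times (3) has a centred normal limit with variance*
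$$\tau\operatorname{Var}F_P(D(Y))+(1-\tau)\operatorname{Var}\big[\Lambda(\xi_\cdot(X))-F_Q(D(X))\big].\tag{4}$$

The term $\Lambda$ is absent from [12]. It is a correction for estimation of the kind studied by Randles [9]. If the assumptions hold for both labellings, (3) also describes their joint behaviour.

**Example 2.5.** Take the Tukey depth with $P=U(0,1)$ and $Q=U(0,1/2)$. Then $\Lambda(\xi_\cdot(x))=1-2x$ and $F_Q(D(x))=2\min(x,1-x)$. Their difference is $1-4\min(x,1/2)$, so (4) equals $(5-4\tau)/12$. This is the variance computed directly in the counterexample [5, Theorem 2.1(a)].

## 3. Validation of the assumptions for selected depth functions

We call $D$ a *U-depth* if $D(z)=\mathbb E\kappa_z(X_1,\dots,X_k)$ for a uniformly bounded symmetric kernel, and $D_m(z)$ is the corresponding U-statistic. This covers the $h$-depth with bounded kernel and fixed bandwidth, the simplicial, spherical, lens and band depths, and their integrated versions.

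The *Tukey depth* on $\mathbb R^d$ is $D_T(z,P)=\inf_{H\ni z}P(H)$, where $H$ ranges over closed halfspaces. The *integrated Tukey depth* of a continuous curve $z:[0,1]\to\mathbb R^d$ is $\int_0^1D_T(z(t),P_t)\,\mathrm dt$, where $P_t$ is the law of $X(t)$.

**Proposition 3.1.** *All these depths satisfy Asm₃ and (H) for all $P,Q$. Hence (1) holds for them whenever $P=Q$ and $D(X)$ has a square-integrable density, in particular under Asm₁ with $\beta=1$.*

### 3.1. U-depths and real-valued curves

For $P=Q$, put $\omega(\delta)=\mathbb P(|D(X)-D(Y)|\le\delta)$. This depends only on the law of $D(X)$, and Asm₁ implies $\omega(\delta)=O(\delta^\beta)$.

**Theorem 3.2.** *Let $P=Q$.*

*(a) For every U-depth, (1) holds if $\omega(\delta)=o(\sqrt\delta)$ as $\delta\to0$.*

*(b) For every atomless law $\mu$ on $[0,1]$ that violates this condition, there are a U-depth and a distribution $P$ with $D(X)\sim\mu$ for which (1) fails.*

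*(c) Consider a U-depth, or the integrated Tukey depth with $d=1$ and continuous marginals $P_t$. Then Asm₁ alone implies*
$$\Sigma_{m,n}=\begin{cases}O_P(N^{-\beta}),&\beta<1,\\ O_P(N^{-1}\log N),&\beta=1,\end{cases}$$
*and it implies (1) if $\beta>1/2$.*

### 3.2. The multivariate Tukey depth

For the Tukey depth, bias is the only obstruction to (1).

**Proposition 3.3.** *Let $P=Q$ and let $D_T(X,P)$ have a continuous distribution. Then*
$$\frac{t_{m-1}}{12}\le\frac12-\mathbb E\,\mathcal{LS}(\widehat P_m,\widehat Q_n)\le\frac{t_{m-1}}2.$$
*In particular, (1) holds whenever the bias is $o(m^{-1/2})$.*

**Theorem 3.4.** *Use the Tukey depth, let $P=Q$ be uniform on the unit ball of $\mathbb R^d$, and let $m/(m+n)\to\tau\in(0,1)$. Then (1) holds if $d\le6$. If $d\ge7$, even the first coordinate in (1) fails to converge to $\mathcal N(0,1)$. Both statements also hold for $\widetilde{\mathcal{LS}}$.*

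The Hölder exponent in this example is $2/(d+1)$, so $\beta>1/2$ would allow only $d\le2$.

The last result shows that Proposition 3.1 cannot be improved on the Hölder scale or on the $L^p$ scale.

**Theorem 3.5.** *For all $\beta\in(1/2,1)$ and $p\in[1,2)$ there is an atomless $P$ on $\mathbb R^4$ for which the Tukey depth satisfies Asm₁–Asm₃ with exponent $\beta$ and $D(X)$ has a density in $L^p$, but (1) fails for $P=Q$ and $m=n$.*

## 4. Discussion and outlook

For the standard depths, the validity of tests calibrated by (1) can now be checked from the law of the population depth. Where ties destroy the limit, Theorem 2.1(b) restores it.

Our conditions are sharp over classes of models. We do not prove that the condition in Theorem 2.1(a) is necessary for each individual distribution. We also leave open whether the logarithm in Theorem 3.2(c) is needed, and whether Theorem 3.5 extends to dimensions two and three. The limit law of the rescaled sum statistic and data-dependent bandwidths are not treated.

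## Appendix A: Proofs of Section 2

We write $\lesssim$ for inequalities up to a constant that does not depend on the sample sizes. Put
$$\Delta(x,y)=D(y)-D(x),\qquad S(x,y)=m\big(D_m(y)-D_m(x)\big),\qquad T(u)=(M\otimes M)\{|S|\le u\},$$
so that $\hat t_m=T(1)$. The masses $p_k=M\{mD_m\in[k,k+1)\}$ satisfy $\sum p_k^2\le\hat t_m$. The Cauchy–Schwarz inequality therefore gives
$$T(u)\le\sum_{|k-l|\le\lceil u\rceil}p_kp_l\le5u\,\hat t_m\qquad(u\ge1).\tag{5}$$

A superscript $A\subset\{1,2\}$ means that the $X_i$ with $i\in A$ are replaced by independent copies. By Asm₃ there is a constant $c\ge1$ with $\|S^A-S\|_\infty\le c$ almost surely.

Decompose $\mathcal{LS}(\widehat P_m,\widehat Q_n)=W_{m,n}+B_m+R_{m,n}$, where
$$W_{m,n}=\frac1{mn}\sum_{i,j}\psi(\Delta(X_i,Y_j)),\qquad B_m=\iint\big(\psi(S)-\psi(\Delta)\big)\,\mathrm dP\,\mathrm dQ.$$
If $P=Q$, then $B_m=0$ by antisymmetry. In that case relabelling the samples turns $W_{m,n}$ into $1-W_{m,n}$, so $\Sigma_{m,n}$ is the sum of the two remainders.

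### A.1. Proof of Theorems 2.1 and 2.2 and Remark 2.3

The first lemma refines the leave-two-out calculation in [5, Lemma A.3]. A related calculation appears in [3].

**Lemma A.1.** *Let $h,b,e$ be functions on $\Omega^2$ that are bounded by a constant and depend symmetrically on $X_1,\dots,X_m$, with $e(x,y)=e(y,x)$. Suppose that almost surely $|h^A-h|\le b$ and $|h^A|\le e$ for all $A\subset\{1,2\}$. Then*
$$V=\frac1{mn}\sum_{i,j}h(X_i,Y_j)-\iint h\,\mathrm dP\,\mathrm dQ$$
*satisfies*
$$\mathbb EV^2\lesssim\mathbb E\Big(\iint b\,\mathrm dM\,\mathrm dM\Big)^2+\frac{\rho(e)}N+\frac1{mn},$$
*where $\rho(e)=\mathbb E\int\big(\int e(x,y)\,\mathrm dM(y)\big)^2\mathrm dM(x)$.*

*Proof.* Write $*$ for the superscript $\{1,2\}$. By exchangeability, $|h^A-h^*|\le b^*$ and $|h^A|\le e^*$. Starred functions are independent of $X_1,X_2$, and $P,Q\le2M$. The expected conditional variance of $V$ given the $X$-sample is therefore at most
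$$\frac1n\mathbb E\Big(\frac1m\sum_ih(X_i,Y)\Big)^2\le\frac1n\mathbb E\big[e^*(X_1,Y)e^*(X_2,Y)\big]+\frac C{mn}\lesssim\frac{\rho(e)}n+\frac1{mn}.$$

The conditional mean is $m^{-1}\sum_iJ(X_i)$, where $J(x)=\int h(x,y)\,\mathrm dQ(y)-\iint h\,\mathrm dP\,\mathrm dQ$. Note that $\int J^A\,\mathrm dP=0$ and
$$|J^A(x)-J^*(x)|\le\bar b(x):=\int b^*(x,y)\,\mathrm dQ(y)+\iint b^*\,\mathrm dP\,\mathrm dQ.$$
Split $J(X_i)=U_i+Z_i$ with $U_i=J^{\{i\}}(X_i)$, and bound the second moments of the two averages separately. The diagonal terms contribute $O(\rho(e)/m)$.

Since $|Z_i|\le2\bar b(X_i)$ for $i=1,2$, we have $|\mathbb EZ_1Z_2|\le4\,\mathbb E(\int\bar b\,\mathrm dP)^2$. Moreover,
$$\mathbb EU_1U_2=\mathbb E\big[(J^{\{1\}}-J^*)(X_1)\,(J^{\{2\}}-J^*)(X_2)\big],$$
because each of the three products containing $J^*$ vanishes on integration over $X_1$ or over $X_2$. The right-hand side is at most $\mathbb E(\int\bar b\,\mathrm dP)^2$. □

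To avoid moment conditions on ties, we soften the sign function only on samples that have many ties. The choice of width resembles the smooth sensitivity of [8].

Let $\sigma\ge0$ be a symmetric function of the $X$-sample with $|\sigma^A-\sigma|\le c$. Let $V_\sigma$ be the statistic of Lemma A.1 for $h=\phi_\sigma(S)-\operatorname{sgn}\Delta$. Then $V_\sigma=2R_{m,n}$ on $\{\sigma=0\}$.

**Lemma A.2.** *With $e_\sigma=\mathbb 1\{m|\Delta|\le|S-m\Delta|+\sigma+2c\}$,*
$$\mathbb EV_\sigma^2\lesssim\mathbb E\Big(\frac{T(\sigma+2c)}{\sigma+c}\Big)^2+\frac{\rho(e_\sigma)}N+\frac1{mn}.\tag{6}$$
*For every $\theta>0$, the choice*
$$\sigma=\sup_{u\ge1}\big(T(u)/\theta-u\big)_+\tag{7}$$
*is admissible. It vanishes if $\hat t_m\le\theta/5$, and it makes the first term of (6) at most $4\theta^2$.*

*Proof.* Replacement changes the numerator and the denominator of $\phi_\sigma(S)$ by at most $c$ each. Hence $|h^A-h|\le\min(2,2c/\sigma)\le4c/(\sigma+c)$. If $|S|>\sigma+2c$, then $\phi_{\sigma^A}(S^A)=\operatorname{sgn}S$ for all $A$. So Lemma A.1 applies with
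$$b=\frac{4c}{\sigma+c}\,\mathbb 1_{\{|S|\le\sigma+2c\}},\qquad e=2e_\sigma,$$
which gives (6).

The width (7) is the least nonnegative number with $T(u)\le\theta(u+\sigma)$ for all $u\ge1$. From $T^A(u)\le T(u+c)\le\theta(u+c+\sigma)$ we get $\sigma^A\le\sigma+c$, and symmetrically $\sigma\le\sigma^A+c$. The remaining claims follow from (5) and from $T(\sigma+2c)\le2\theta(\sigma+c)$. □

**Lemma A.3.** *Assume Asm₃ and $\sqrt m\,\hat t_m\xrightarrow{P}0$, and let (C) hold with $X$ replaced by an independent variable of law $M$. Then $R_{m,n}=o_P(N^{-1/2})$.*

*Proof.* Choose $\theta=\theta_m=o(m^{-1/2})$ with $\mathbb P(\hat t_m>\theta/5)\to0$, and use (7). Then $\mathbb P(\sigma>0)\to0$. Furthermore $S/m-\Delta\to0$ in $\mathbb P\otimes M\otimes M$-measure, and $\Delta\ne0$ almost everywhere. Thus $\rho(e_\sigma)\to0$, and (6) gives $\mathbb EV_\sigma^2=o(1/N)$. □

*Proof of Theorem 2.1.* Under (C), $W_{m,n}$ is the Mann–Whitney statistic of continuous iid variables, so $\sqrt{12N}(W_{m,n}-1/2)\to\mathcal N(0,1)$. Lemma A.3, applied to both labellings, gives (a).

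For (b), take $\sigma=\sqrt m$. The modified statistic is then $W_{m,n}+V_\sigma/2$. By (C), both $\mathbb ET(\sqrt m+2c)$ and $\rho(e_\sigma)$ tend to zero, so (6) is $o(1/N)$. □

**Lemma A.4.** *Let $P=Q$ and assume Asm₁ and Asm₃. Let $\varepsilon_m$ be the least $\eta\ge0$ with $P\{z:|D_m(z)-D(z)|>\eta\}\le1/m$. Then*
$$R_{m,n}=O_P\big(t_m+N^{-\beta}+N^{-1/2}(\mathbb E\varepsilon_m^{2\beta})^{1/2}\big).$$

*Proof.* Use (7) with $\theta=K(t_m+m^{-\beta})$. Markov's inequality gives $\mathbb P(\sigma>0)\le5/K$. For $u\ge1$, Asm₁ yields
$$T(u)\lesssim(u/m+\varepsilon_m)^\beta+1/m\lesssim m^{-\beta}(u+m\varepsilon_m).$$
Hence $\sigma\le m\varepsilon_m$ once $K$ exceeds a fixed constant.

If $x$ and $y$ lie outside the exceptional set of mass at most $1/m$, then $e_\sigma(x,y)=1$ forces $|\Delta(x,y)|\le3\varepsilon_m+2c/m$. Therefore $\rho(e_\sigma)\lesssim\mathbb E\varepsilon_m^{2\beta}+m^{-2\beta}+m^{-1}$. Insert this into (6). As $K$ can be arbitrarily large, the claim follows. □

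*Proof of Theorem 2.2.* Since $\varepsilon_m\le\|D_m-D\|_\infty$ and $N^{-1/2}m^{-\beta/2}\lesssim N^{-\beta}$, Lemma A.4 gives the bound. Under Asm₄, $t_m=O(m^{-\beta})$.

For $\beta=1$, the univariate Tukey depth shows optimality. It satisfies Asm₁–Asm₄, and $-N\Sigma_{m,n}\to1+\chi_1^2/2$ in distribution [5, Proposition 3.3 and Theorem 2.6].

For $\beta<1$, let $P=\mu$ be atomless on $[0,1]$, and take the U-depth with kernel $\kappa_z(x)=z+\mathbb 1_{\{x=z\}}$. Then $D(z)=z$ and $\hat t_m=\omega(1/m)$. For $m=n$, almost surely,
$$-\Sigma_{n,n}=n^{-2}\,\#\{(i,j):|X_i-Y_j|\le1/n\}.$$
This has mean $\omega(1/n)$ and variance at most $2\omega(1/n)/n$. Thus
$$-\Sigma_{n,n}/\omega(1/n)\xrightarrow{P}1\quad\text{along every sequence with }n\,\omega(1/n)\to\infty.\tag{8}$$
For a self-similar Cantor measure $\mu$ of dimension $\beta$, Asm₁–Asm₄ hold and $\omega(\delta)\asymp\delta^\beta$. □

*Proof of (2).* If $S(X_1,Y_1)=0$ and $\hat t_m\le\theta$, then $|S^{\{1\}}(X_1,Y_1)|\le c$ and $T^{\{1\}}(c)\le T(2c)\le10c\theta$. Conditioning on the modified sample shows that this event has probability at most $10c\theta$. □

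### A.2. Proof of Theorem 2.4

For a function $g$ on $\Omega$ and $s\in\mathbb R$, put
$$\Gamma_\epsilon(g,s)=\frac1\epsilon\iint\Big[\psi\big(\Delta(x,y)+\epsilon(g(y)-g(x)+s)\big)-\psi(\Delta(x,y))\Big]\mathrm dP(x)\,\mathrm dQ(y).$$

**Lemma A.5.** *Let $\epsilon_k\downarrow0$ and $s_k\to0$, and let $g_k\to g$ in $L^2(M)$ with $|g_k|\le K$. Then $\Gamma_{\epsilon_k}(g_k,s_k)\to\Lambda(g)$.*

*Proof.* Let $f_{P,A}\le f_P$ be the density of $D$ under the restriction of $P$ to a set $A$, and define $f_{Q,B}$ likewise. On $A\times B$, the variable $\Delta$ has the subdensity
$$t\mapsto\int f_{P,A}(u)f_{Q,B}(u+t)\,\mathrm du.$$
It is bounded by $\|f_{P,A}\|_2\|f_{Q,B}\|_2$. It is continuous, because translation is continuous in $L^2$. For a simple function $\tilde g=\sum a_i\mathbb 1_{A_i}$ on a partition $(A_i)$, it follows that
$$\Gamma_\epsilon(\tilde g,s)\to\sum_{i,j}(a_j-a_i+s)\int f_{P,A_i}f_{Q,A_j}=\Lambda(\tilde g)+s\int f_Pf_Q.$$

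Choose $\tilde g$ with $|\tilde g-g|\le\eta$, and put $E_k=\{|g_k-\tilde g|>2\eta\}$. Then $M(E_k)\to0$. For $x,y\notin E_k$ and large $k$, the integrand for $(g_k,s_k)$ lies between those for $(\tilde g,\pm5\eta)$. All three integrands vanish unless $|\Delta|\le C\epsilon_k$. The remaining pairs therefore contribute
$$O\big(\|f_{P,E_k}\|_2\|f_Q\|_2+\|f_P\|_2\|f_{Q,E_k}\|_2\big),$$
which tends to zero by dominated convergence. Now let $\eta\to0$. □

*Proof of Theorem 2.4.* Put $\epsilon=m^{-1/2}$. We first show that
$$\Gamma_\epsilon(G_m,s_m)-\Lambda(G_m)\xrightarrow{P}0\qquad\text{whenever }s_m\to0.\tag{9}$$
Let $G_{m,K}$ be $G_m$ truncated to $[-K,K]$. By Lemma A.5, $\Gamma_\epsilon(\cdot,s_m)\to\Lambda$ uniformly on $L^2(M)$-compact sets of functions bounded by $K$. Tightness thus gives (9) for $G_{m,K}$.

For large $m$, truncation changes the integrand of $\Gamma_\epsilon$ only if
$$\max(|G_m(x)|,|G_m(y)|)\ge\max\big(K,|\Delta(x,y)|/(3\epsilon)\big).$$
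By Chebyshev's inequality and the bounded density of $\Delta$,
$$\mathbb E|\Gamma_\epsilon(G_m,s_m)-\Gamma_\epsilon(G_{m,K},s_m)|\lesssim\frac1\epsilon\int\max\Big(K,\frac{|t|}{3\epsilon}\Big)^{-2}\mathrm dt\lesssim\frac1K.$$
Also $\mathbb E|G_m(z)-G_{m,K}(z)|\lesssim1/K$ for all $z$, so $\mathbb E|\Lambda(G_m-G_{m,K})|\lesssim1/K$. This proves (9).

The same proof applies when both integrating measures are $M$, and then $\Lambda=0$. Subtract the two resulting statements for $s_m=\pm2m^{-1/2}$. Since $\mathbb 1_{\{|t|\le1/m\}}\le\psi(t+2/m)-\psi(t-2/m)$, we obtain $\sqrt m\,\hat t_m\xrightarrow{P}0$.

Lemma A.3 now gives $R_{m,n}=o_P(N^{-1/2})$, and (9) with $s_m=0$ gives $\sqrt m\,B_m=\Lambda(G_m)+o_P(1)$. The Hájek projection of $W_{m,n}$ supplies the first two terms of (3), with error $O_P((mn)^{-1/2})$.

Finally, $G_m(z)-m^{-1/2}\sum_i\xi_z(X_i)$ has uniformly bounded second moments. If it tends to zero in probability, it does so in $L^1$. Dominated convergence then gives $\Lambda(G_m)=m^{-1/2}\sum_i\Lambda(\xi_\cdot(X_i))+o_P(1)$, and the central limit theorem yields (4). □

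## Appendix B: Proofs of Section 3

### B.1. Proof of Proposition 3.1

Deleting an observation changes a bounded U-statistic, and the empirical mass of any set, by $O(1/m)$. This gives Asm₃, as observed in [5].

Let $\Pi_j$ be finite-rank orthogonal projections increasing to the identity of $L^2(M)$. A sequence with $\mathbb E\|G_m\|^2=O(1)$ is tight if and only if
$$\lim_{j\to\infty}\limsup_{m\to\infty}\mathbb E\|G_m-\Pi_jG_m\|=0.\tag{10}$$

*U-depths.* The Hoeffding decomposition reads
$$mD_m(z)=mD(z)+\sum_i\xi_z(X_i)+r_m(z),\tag{11}$$
with $\xi$ bounded and centred. Here $r_m(z)/m$ is a sum of degenerate U-statistics of orders $l\ge2$, whose variances are $O(m^{-l})$. Replacing $X_1$ affects a fraction $l/m$ of their orthogonal summands. Hence
$$L_m(z):=\|r_m(z)\|_{L^2(\mathbb P)}+\sqrt m\,\|r_m(z)-r_m^{\{1\}}(z)\|_{L^2(\mathbb P)}\tag{12}$$
is bounded in $m$ and $z$. This gives the moment bound in (H). It also gives (10), because the linear part of $G_m$ has the same covariance operator for all $m$.

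*Tukey depth.* Let $\alpha_m=\sqrt m(\widehat P_m-P)$, indexed by halfspaces. These form a Donsker class, and $\mathbb E\|\alpha_m\|_\infty^2\le C_d$ for all $P$ [10, Sections 2.5, 2.6 and 2.14]. As in the study of the depth process in [7], write $G_m=\Phi_m(\alpha_m)$, where
$$\Phi_m(a)(z)=\inf_{H\ni z}\big\{\sqrt m\,(P(H)-D(z))+a(H)\big\}.$$
The map $\Phi_m$ is 1-Lipschitz in supremum norm and $\Phi_m(0)=0$. This gives the moment bound, and also Asm₂. For fixed $a$, the sequence $\Phi_m(a)$ is bounded and nondecreasing in $m$, so it converges in $L^2(M)$.

Given $\eta>0$, asymptotic tightness provides finitely many $a_l$ such that, for large $m$, $\alpha_m$ is within $\eta$ of one of them with probability at least $1-\eta$. Choosing the $a_l$ among realisations of the empirical processes makes $\Phi_m(a_l)$ universally measurable. With the same probability, $G_m$ is then within $2\eta$ of one of the finitely many limits $\lim_m\Phi_m(a_l)$. This implies (10).

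*Integrated Tukey depth.* Here $G_m(z)=\int_0^1G_{m,t}(z(t))\,\mathrm dt$, where $G_{m,t}$ is the Tukey depth process at time $t$. Each integrand satisfies (10), and the moment bound is uniform in $t$. Minkowski's inequality and dominated convergence give (H). □

### B.2. Proof of Theorem 3.2

The following anti-concentration bound needs no lower bound on the variance. Its proof follows the concentration inequality approach in Stein's method, see [1].

**Lemma B.1.** *Let $Z=\mu+\sum_i\xi(X_i)+r$, where $\mu\ne0$, $\mathbb E\xi(X)=0$, $|\xi|\le a$, and $r$ is a symmetric statistic with $|r-r^{\{1\}}|\le a$. Suppose that $\|r\|_2\le L$ and $\sqrt m\|r-r^{\{1\}}\|_2\le L$ for some $L\ge1$. Then*
$$\mathbb P(|Z|\le a)\le C_a\,L/|\mu|.$$

*Proof.* We may assume $\mu\ge12a$. Put $s^2=m\mathbb E\xi(X)^2$ and $p=\mathbb P(Z\le6a)$. Chebyshev's inequality gives $\sqrt p\le2(s+L)/\mu$. This settles the case $s\le L$. Otherwise $\sqrt p\le4s/\mu$.

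Let primes denote replacement of $X_1$. Put $\delta=\xi(X_1)-\xi(X_1')$ and $f(z)=\min(0,\max(z-3a,-6a))$. By exchangeability,
$$\frac m2\,\mathbb E\big[\delta(f(Z)-f(Z'))\big]=\mathbb E\Big[f(Z)\sum_i\xi(X_i)\Big]\le6as\sqrt p.$$
The function $f$ is nondecreasing with slope one on $[-3a,3a]$, and $\mathbb E(\delta^2\mid X_1,\dots,X_m)\ge s^2/m$. Hence
$$\frac m2\,\mathbb E\big[\delta(f(Z)-f(Z-\delta))\big]\ge\frac{s^2}2\,\mathbb P(|Z|\le a).$$
Next, $|f(Z-\delta)-f(Z')|\le|r-r'|\,\mathbb 1_{\{Z\le6a,\;Z'\le6a\}}$. Since $X_1$ is independent of $Z'$ and $X_1'$ is independent of $Z$, the Cauchy–Schwarz inequality gives
$$\frac m2\,\mathbb E\big|\delta(f(Z-\delta)-f(Z'))\big|\le\frac m2\cdot\frac L{\sqrt m}\cdot\frac{2s\sqrt p}{\sqrt m}=Ls\sqrt p.$$
The three displays together yield $\mathbb P(|Z|\le a)\le8(6a+L)/\mu$. □

*Proof of Theorem 3.2.* Suppose that (11) holds with bounded centred $\xi$, and define $L_m$ by (12). By Asm₃, $|r_m-r_m^{\{1\}}|$ is bounded. Apply Lemma B.1 to $Z=S(x,y)$, with $\mu=m\Delta(x,y)$ and $L=1+L_m(x)+L_m(y)$. By symmetry in $x$ and $y$,
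$$t_m\lesssim\mathbb E\min\Big(1,\frac{1+L_m(X)}{m|\Delta(X,Y)|}\Big).\tag{13}$$

(a) For a U-depth, $L_m$ is bounded. Hence
$$\sqrt m\,t_m\lesssim\sqrt m\int_1^\infty\omega(u/m)\,u^{-2}\,\mathrm du=\int_1^\infty\frac{\omega(u/m)}{\sqrt{u/m}}\,u^{-3/2}\,\mathrm du,$$
which tends to zero by dominated convergence. Since $\omega(0)=0$, condition (C) holds, and Theorem 2.1(a) applies.

(b) By monotonicity of $\omega$, the sequence $\sqrt n\,\omega(1/n)$ stays away from zero along a subsequence. For the depth used in (8), $\sqrt n\,\Sigma_{n,n}$ then does not tend to zero in probability. This contradicts (1).

(c) We first show that $\mathbb EL_m(X)=O(1)$ for the integrated Tukey depth as well. Fix $z$. Let $H_t$ be the lighter of the two half-lines ending at $z(t)$, let $1/2-v_t(z)$ be its mass, and put $K_t=\#\{i:X_i(t)\in H_t\}$. Almost surely $mD_m(z)=\int_0^1\min(K_t,m-K_t)\,\mathrm dt$. Thus (11) holds with
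$$\xi_z(x)=\int_0^1\big(\mathbb 1_{\{x(t)\in H_t\}}-P_t(H_t)\big)\mathrm dt,\qquad r_m(z)=-\int_0^1(2K_t-m)_+\,\mathrm dt.$$
Hoeffding's inequality gives $\mathbb P(2K_t-m\ge w)\le\exp(-2mv_t^2-w^2/(2m))$ for $w\ge0$. Replacing $X_1$ changes $(2K_t-m)_+$ by at most 2, and only if the old or the new count exceeds $m/2$. By Minkowski's inequality,
$$L_m(z)\lesssim\sqrt m\int_0^1e^{-mv_t(z)^2}\,\mathrm dt.$$
Since $v_t(X)\sim U(0,1/2)$, we get $\mathbb EL_m(X)=O(1)$.

For either type of depth, integrate (13) over $Y$ using Asm₁, and put $\lambda=(1+L_m(X))/m$. This gives $t_m\lesssim\mathbb E\lambda^\beta\lesssim m^{-\beta}$ for $\beta<1$, and $t_m\lesssim(\log m)\,\mathbb E\lambda\lesssim m^{-1}\log m$ for $\beta=1$. For $\beta>1/2$, Theorem 2.1(a) yields (1).

By McDiarmid's inequality and (H), $\mathbb P(|G_m(z)|>C\sqrt{\log m})\le m^{-2}$ for all $z$ if $C$ is large. Markov's inequality gives $\mathbb P(\varepsilon_m>C\sqrt{\log m/m})\le1/m$. As the depths are bounded, $\mathbb E\varepsilon_m^{2\beta}\lesssim(\log m/m)^\beta$. Lemma A.4 now gives the rates. □

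### B.3. Proof of Proposition 3.3 and a criterion for failure

Let $K(z)$ be the least number of the points $X_2,\dots,X_m$ in a closed halfspace containing $z$. Then
$$mD_m(X_1)=K(X_1)+1,\qquad mD_m(y)=K(y)+\chi(X_1,y).$$
Here $\chi(x,y)=0$ if some halfspace attaining $K(y)$ misses $x$, and $\chi(x,y)=1$ otherwise. Comparing with $\mathbb E\psi(K(Y)-K(X))=1/2$ gives
$$\tfrac12-\mathbb E\,\mathcal{LS}=\tfrac12\,\mathbb P\big(\chi(X,Y)=0,\ K(Y)-K(X)\in\{0,1\}\big).$$
This proves the upper bound.

If $x\ne y$ and $K(x)=K(y)$, then $\chi(x,y)\chi(y,x)=0$. To see this, suppose that a minimising halfspace for $y$ contains $x$. Enlarge and tilt it slightly, keeping $x$, $y$ and the same sample points, so that its boundary is not parallel to $x-y$. Then shift it inwards until exactly one of $x,y$ remains. The result is a minimising halfspace for that point.

By symmetry, the bias is at least $\frac14\mathbb P(K(X)=K(Y))$. Since $K$ is integer-valued, the argument for (5) gives $t_{m-1}\le3\,\mathbb P(K(X)=K(Y))$. This proves the lower bound, and Theorem 2.1(a) gives the last assertion. □

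The same facts give, for the original statistic,
$$\tfrac12-\mathbb E\,\widetilde{\mathcal{LS}}=\tfrac12\,\mathbb P\big(K(X)=K(Y),\ \chi(X,Y)=\chi(Y,X)=0\big).\tag{14}$$

**Lemma B.2.** *Let $P=Q$ and $m/(m+n)\to\tau\in(0,1)$, and assume Asm₃. Suppose that $\|\hat t_m\|_2\lesssim m^{-\gamma}$ and $\frac12-\mathbb E\,\mathcal{LS}\gtrsim m^{-\gamma}$ for some $\gamma\le1/2$. Then $\sqrt{12N}(\mathcal{LS}-\frac12)$ does not converge to $\mathcal N(0,1)$. The same holds with $\widetilde{\mathcal{LS}}$ in place of $\mathcal{LS}$.*

*Proof.* Apply Lemma A.1 with $h=\psi(S)$ or $h=\mathbb 1_{\{S\ge0\}}$, with $b=\mathbb 1_{\{|S|\le c\}}$ and $e=1$. In both cases $|\iint h\,\mathrm dP\,\mathrm dP-\frac12|\le\hat t_m$. By (5), $m^\gamma(\mathcal{LS}-\frac12)$ is bounded in $L^2$, hence uniformly integrable. Under the normal limit it would converge in law to a centred variable, so its mean would tend to zero. This contradicts the bound on the bias. □

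### B.4. Proof of Theorem 3.4

Proposition 3.1 covers $d=1$, so let $d\ge2$ and $\beta=2/(d+1)$. We have $D(z)=\Psi(|z|)$, where $\Psi(r)=P\{z_1\ge r\}$. The function $|\Psi'(r)|$ is proportional to $(1-r^2)^{(d-1)/2}$ and decreases on $[0,1]$. Consequently $\mathbb P(D(X)\le u)\asymp u^\beta$ for $u\le1/2$, and $D(X)$ has a density that is $O(u^{\beta-1})$.

*Step 1: the bias.* Let $H_z$ be the halfspace attaining $D(z)$. The event
$$\{D(X)\le1/m,\ D(Y)\le1/m,\ X\notin H_Y,\ Y\notin H_X\}$$
has probability $\gtrsim m^{-2\beta}$, since its last two conditions remove only $O(m^{-\beta-1})$. Given this event, $H_X\cup H_Y$ contains no sample point with probability at least $(1-2/m)^m$. By (14) and Proposition 3.3, both statistics have bias $\gtrsim m^{-2\beta}$. The same argument with a single point shows that the expected mass outside the convex hull is $\gtrsim m^{-\beta}$.

*Step 2: ties along a ray.* Fix a unit vector $v$ and radii $m^{-1/3}\le s<r<1$. Put $a=m\Psi(r)$, $b=m\Psi(s)$ and $\bar b=1+b$. We claim that
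$$\mathbb P\big(D_m(rv)=D_m(sv)\big)\le C\bar b^{\,C}e^{-c_1(b-a)}+Ce^{-c_1m^{1/3}},\tag{15}$$
where $C,c_1>0$ depend only on $d$.

We use the relative deviation inequality [11, Chapter 4]. For a class $\mathcal C$ of sets, it states that
$$\mathbb P\Big(\sup_{B\in\mathcal C}\frac{P(B)-\widehat P_m(B)}{\sqrt{P(B)}}>\eta\Big)\le4\,\mathbb E[\mathcal S]\,e^{-m\eta^2/4},$$
where $\mathcal S$ is the number of traces of $\mathcal C$ on a sample of size $2m$. Suppose that $\mathcal C$ consists of halfspaces or slabs of mass at least $\ell/m$, whose intersections with the ball lie in a fixed set $E$. Sauer's lemma, applied to the sample points in $E$, gives
$$\mathbb P\big(\exists B\in\mathcal C:\ \widehat P_m(B)\le P(B)/2\big)\le C(1+mP(E))^Ce^{-\ell/16}.\tag{16}$$
A cap of angular radius $\varphi$ has mass $\asymp\varphi^{d+1}$. Doubling the angular radius shows that all caps of mass at most $u$ that contain $v$ lie in one fixed cap of mass $O(u)$.

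Let $H=\{z:\langle w,z-sv\rangle\ge0\}$, with $|w|=1$, attain $D_m(sv)$, and put $\lambda=\langle w,v\rangle$. Then $\widehat P_m(H)\le\widehat P_m(H_{sv})$, and $v\in H$ if $\lambda\ge0$. There are three cases.

1. Suppose $\lambda<1/2$. Then $P(H)-P(H_{sv})\ge\Psi(s/2)-\Psi(s)\gtrsim m^{-1/3}$. By the Vapnik–Chervonenkis inequality, this has probability at most $Ce^{-c_1m^{1/3}}$.

2. Suppose $\lambda\ge1/2$ and $mP(H)>4\bar b$. The event $m\widehat P_m(H_{sv})>2\bar b$ has probability at most $e^{-\bar b/3}$. Outside it, $\widehat P_m(H)\le P(H)/2$. Summing (16) over the ranges $2^j\bar b<mP(H)\le2^{j+1}\bar b$, $j\ge2$, bounds the probability of this case by $C\bar b^{\,C}e^{-c_1\bar b}$.

3. Suppose $\lambda\ge1/2$ and $mP(H)\le4\bar b$. The halfspace $\{\langle w,z\rangle\ge\lambda r\}\subset H$ contains $rv$. A tie therefore forces the slab $\{\lambda s\le\langle w,z\rangle<\lambda r\}$ to contain no sample point. Its mass is $\lambda\int_s^r|\Psi'(\lambda t)|\,\mathrm dt\ge(b-a)/(2m)$. By (16), this has probability at most $C\bar b^{\,C}e^{-c_1(b-a)}$.

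This proves (15).

*Step 3: integration.* Given the sample, let $p_k(v)$ be the probability that $|X|\ge m^{-1/3}$ and $mD_m(|X|v)=k$. As $mD_m$ is integer-valued, Jensen's inequality gives
$$\hat t_m\lesssim m^{-2d/3}+\int\sum_kp_k(v)^2\,\mathrm dv,$$
where $\mathrm dv$ is the uniform distribution on the sphere. The sum is an integral of tie indicators over two radii. By Minkowski's inequality and (15), with new constants,
$$\begin{aligned}\|\hat t_m\|_2&\lesssim\frac1m+m^{-2\beta}\iint_{0<a<b<m}(ab)^{\beta-1}\min\big(1,\bar b^{\,C}e^{-c_1(b-a)}\big)\,\mathrm da\,\mathrm db\\&\lesssim\frac1m+m^{-2\beta}\Big(1+\int_2^mb^{2\beta-2}\log b\,\mathrm db\Big).\end{aligned}$$
For the second line, split the inner integral where $b-a$ equals a large multiple of $\log b$.

The bound is $O(m^{-1}\log^2m)$ for $d\le3$ and $O(m^{-4/(d+1)})$ for $d\ge4$. For $d\le6$ it is $o(m^{-1/2})$, so Theorem 2.1(a) and (2) apply. For $d\ge7$, Step 1 and Lemma B.2 apply with $\gamma=4/(d+1)$. □

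### B.5. Proof of Theorem 3.5

*Step 1: three curves.* In $\mathbb R^5$, put
$$v_0(t)=(1,t,t^2/2,t,t^2/2),\qquad v_1(t)=(0,1,t,0,0),\qquad v_2(t)=(0,0,0,1,t),$$
with $t\in[0,1]$ for $v_0$ and $t\in[0,2]$ for $v_1,v_2$. Dividing each vector by the sum of its coordinates gives three disjoint curves in an affine copy of $\mathbb R^4$. We keep the same names for them.

A closed halfspace meets these curves in the parameter sets $\{g\ge0\}$, $\{g_1\ge0\}$ and $\{g_2\ge0\}$, where $g_1,g_2$ are affine and $g'=g_1+g_2$. Every such triple comes from a halfspace, the whole space or the empty set.

Let $\nu=(\nu_0,\nu_1,\nu_2)$ be a probability measure on the curves with $\nu_j\{0\}=0$ and $\nu_j[0,1]\le\nu_j[1,2]$ for $j=1,2$. Then
$$\inf_{s\le u,\ j=1,2}\big(\nu_0[s,u]+\nu_j[0,s]\big)\le D_T(v_0(u),\nu)\le\nu_0\{u\}+\min_{j=1,2}\nu_j[0,u].\tag{17}$$
For the upper bound, take $g(t)=-(t-u)^2$, $g_j(t)=2(u-t)+\eta$ and $g_{3-j}=-\eta$, and let $\eta\downarrow0$.

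For the lower bound, let $g(u)\ge0$, and let $s\ge0$ be least with $g\ge0$ on $[s,u]$. The case $s=0$ is clear. If $s>0$, then $g'(s)\ge0$, so $g_j(s)\ge0$ for some $j$. The set $\{g_j\ge0\}$ then contains $[0,s]$ or $[s,2]$, and so has mass at least $\nu_j[0,s]$.

*Step 2: the distribution.* Choose $q>1$ with $q(2-1/\beta)<1$, and put $\gamma=\beta(2-1/q)<1$. Divide $[0,1)$ into consecutive blocks $J_k$ of lengths $l_k$ proportional to $k^{-q}$. Define $P=(\nu_0,\nu_1,\nu_2)$ as follows, writing $F_j(t)=\nu_j[0,t]$.

- Each curve has mass $1/3$, and $\nu_0$ is uniform.
- $F_2$ has slope $1/27$ on the first third of $J_k$, and slope $l_k^{1/\beta-1}/27$ on the rest of $J_k$.
- $F_1$ is continuous and agrees with $F_2$ at the ends of each block. It is linear on the first third of the block and constant on the rest.
- The remaining masses of $\nu_1$ and $\nu_2$ are uniform on $[1,2]$.

On $[0,1]$, both $F_1$ and $F_2$ have slope at most $1/9$, and $0\le F_1-F_2\le l_k^{1/\beta}$ on $J_k$. Thus (17) gives $D(v_0(u))=F_2(u)$.

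For $j=1,2$, taking $g$ and $g_{3-j}$ negative shows that $D(v_j(u))=\min(F_j(u),1/3-F_j(u))$. These two curves contribute a bounded density to the law of $D(X)$. The full density is therefore in $L^p$ if $\sum_kl_k^{\,p-(p-1)/\beta}<\infty$. This holds when $q$ is close enough to $1/(2-1/\beta)$.

Let $u\in J_k$ and $|F_2(u)-F_2(u')|\le\delta\le1$. Neighbouring blocks have comparable lengths. If a whole block lies between $u$ and $u'$, it follows that $|u-u'|\lesssim\delta$. Otherwise $|u-u'|\lesssim\min(l_k,\delta l_k^{1-1/\beta})\le\delta^\beta$. This proves Asm₁, and also
$$\omega(\delta)\lesssim\delta+\sum_k\min\big(l_k^2,\delta\,l_k^{2-1/\beta}\big)\lesssim\delta^\gamma.$$
Asm₂ and Asm₃ hold by Section B.1. Since $\hat t_m\le\omega(2\|D_m-D\|_\infty+1/m)$, we obtain $\|\hat t_m\|_2\lesssim m^{-\gamma/2}$.

*Step 3: ties.* Consider the blocks with $m^{\beta/(2q)}\le k\le2m^{\beta/(2q)}$. They approach the point 1 and satisfy
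$$l_k\asymp m^{-\beta/2}\gg m^{-1/2}\ge l_k^{1/\beta}.$$
Let $\hat\nu$ be the empirical measure, and put $Z_j(t)=\sqrt m(\hat\nu_j-\nu_j)[0,t]$. By the central limit theorem, the event $\{Z_2(1)-Z_1(1)\ge2\}$ has probability bounded away from zero.

We claim that on this event, outside a set of vanishing probability,
$$\hat\nu_0[s,u]+\hat\nu_j[0,s]\ge\hat\nu_1[0,u]\tag{18}$$
for $j=1,2$, all $u$ in the last third of these blocks, and all $s\le u$.

If $u-s\ge l_k/3$, the population version of (18) holds with margin at least $2l_k/27-l_k^{1/\beta}$. This dominates the uniform error $O_P(m^{-1/2})$.

If $u-s<l_k/3$, then $\hat\nu_1[0,s]=\hat\nu_1[0,u]$, which settles $j=1$. For $j=2$, asymptotic equicontinuity gives, uniformly in such $s$,
$$\sqrt m\,\big(\hat\nu_2[0,s]-\hat\nu_1[0,s]\big)\ge Z_2(s)-Z_1(s)-1=Z_2(1)-Z_1(1)-1+o_P(1).$$
This proves (18).

With probability tending to one, (17) applies to $\hat\nu$. Together with (18), it gives $D_m(v_0(u))=\hat\nu_1[0,u]$ for almost all the $u$ considered. So $D_m$ is almost everywhere constant on the last third of each of these blocks. Hence
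$$t_m\gtrsim m^{\beta/(2q)}\,m^{-\beta}=m^{-\gamma/2}.$$
Proposition 3.3 and Lemma B.2, with exponent $\gamma/2<1/2$, show that (1) fails. □
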